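\documentclass{amsart}

\usepackage{amsmath,amssymb,hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\Span}{span}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ll}{\mathcal{L}}

\begin{document}

\title[Structure of non-planar $p$-elasticae]{A short proof of the structure theorem for non-planar $p$-elasticae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gruen and Miura proved that a non-planar $p$-elastica in $\R^n$ is analytic and three dimensional unless $p>2$ and it is a flat-core solution, and they determined the regularity in the exceptional case.
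We give a short, self-contained proof of these results.
It rests on a linear system of two scalar equations whose coefficients remain integrable at the simple zeros of $|\gamma''|^{p-2}\gamma''$.
Gronwall's inequality then replaces the analysis of how planar arcs are joined, and the classification of planar $p$-elasticae is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Euler's elasticae are the curves of given length that make the total squared curvature stationary.
Replacing the square by a power $p\in(1,\infty)$ leads to the \emph{$p$-bending energy}
\[
\B_p[\gamma]:=\int_\gamma|\kappa|^p\,ds
\]
of an immersed $W^{2,p}$-curve $\gamma$ in $\R^n$ with curvature vector $\kappa$.
We write $\Ll[\gamma]$ for the length and impose the length constraint through a multiplier.

\begin{definition}[$p$-elastica]\label{def:elastica}
A unit-speed curve $\gamma\in W^{2,p}(0,L;\R^n)$ is a \emph{$p$-elastica} if, for some $\lambda\in\R$ and all $\eta\in C_c^\infty(0,L;\R^n)$,
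\[
\frac{d}{d\eps}\bigg|_{\eps=0}\big(\B_p[\gamma+\eps\eta]+\lambda\Ll[\gamma+\eps\eta]\big)=0.
\]
\end{definition}

A curve is \emph{$d$-dimensional} if the affine hull of its image has dimension $d$, and \emph{non-planar} if $d\geq3$.

The theory for $p=2$ is classical: elasticae are analytic, span at most three dimensions, and are given by elliptic functions, see Langer and Singer \cite{LS1,LS2} and the survey \cite{Miura}.
For $p\neq2$ the Euler--Lagrange equation is singular or degenerate where the curvature vanishes.
Watanabe \cite{Watanabe} found that for $p>2$ this permits \emph{flat-core} solutions, made of loops and straight segments.
Miura and Yoshizawa \cite{MY} classified all planar $p$-elasticae and found their optimal regularity.
The non-planar case was settled by Gruen and Miura \cite{GM}, whose results have since been used to construct closed non-planar $p$-elasticae \cite{Gruen}.
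The purpose of this paper is to simplify their proof.

\subsection{Main results}

The following statements are Theorems 1.2--1.4 of \cite{GM}.
The first concerns exponents up to two.

\begin{theorem}\label{thm:small}
If $1<p\leq2$ and $n\geq3$, then every non-planar $p$-elastica in $\R^n$ is analytic and three dimensional.
\end{theorem}

For larger exponents there is one more family, which is described in Definition~\ref{def:flatcore}.

\begin{theorem}\label{thm:large}
Suppose that $p>2$ and $n\geq3$, and put $M_p:=\lceil\frac{2}{p-2}\rceil$.
A non-planar $p$-elastica $\gamma$ in $\R^n$ satisfies exactly one of the following.
\begin{enumerate}
\item It is analytic and three dimensional.
\item It is a flat-core $p$-elastica of some dimension $d\in\{3,\dots,n\}$, and $\gamma\in C^{M_p+1}\setminus C^{M_p+2}$.
\end{enumerate}
\end{theorem}

The analytic curves obey the following equations for the curvature $k$ and the torsion $\tau$.

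\begin{theorem}\label{thm:ODE}
For $p\in(1,\infty)$, an analytic non-planar $p$-elastica is three dimensional, its curvature and torsion vanish nowhere on $[0,L]$, and there is a constant $C\neq0$ with
\begin{equation}\label{eq:ktau}
p(k^{p-1})''+(p-1)k^{p+1}-pk^{p-1}\tau^2-\lambda k=0,\qquad k^{2p-2}\tau=C.
\end{equation}
\end{theorem}

The proof in \cite{GM} first treats each interval on which $k>0$, using a fourth-order equation for $\gamma$ and then equations for $k$ and $\tau$.
Its hardest step, \cite[Proposition~3.6]{GM}, uses specially constructed test functions to compare the planes of two arcs that meet at a zero of $k$.
The proof is completed with the planar classification and regularity theory of \cite{MY}.

Here we work directly across the zeros of $k$.
Let $T=\gamma'$ and $W=k^{p-2}\gamma''$, and let $a\in\R^n$ be the constant of integration in the Euler--Lagrange equation.
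In any direction orthogonal to $a$, the components $u$ of $T$ and $v$ of $W$ satisfy
\[
u'=k^{2-p}v,\qquad pv'=\big(\lambda-(2p-1)k^p\big)u.
\]
We regard this as a \emph{linear} system with given coefficients.
The only coefficient that can be unbounded is $k^{2-p}$, and at a simple zero $s_*$ of $W$ it grows at most like $|s-s_*|^{-(p-2)/(p-1)}$, which is integrable.
So the space spanned by $a$, $T$ and $W$ can change only if $p>2$ and $W$ has a double zero.
In that case two conservation laws reduce the problem to the separable equation $\varphi'=(\cos\varphi)^{2/p}$, whose solution is the flat-core loop.

\subsection{Relation to earlier work}

The variable $W$ and the integrated equation \eqref{eq:system} appear in \cite[Section~2]{GM}.
The scalar version of $W$ was used by Shioji and Watanabe \cite{SW} and in \cite{MY}, and Moser \cite{Moser} based his classification of $\infty$-elasticae on a similar first-order system.
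For $p=2$, the conservation laws of Lemma~\ref{lem:conserved} are the familiar energy and vertical angular momentum of a spherical pendulum, see e.g.\ \cite[Section~3.3]{BGI}.
Deducing the dimension of a curve from ODE uniqueness is also a known idea: see \cite[Section~2.3]{Miura} for $p=2$, and \cite[Proposition~2.7]{GM} for intervals on which $k>0$.
The formula for the loops, and the power-law behavior of the curvature at their ends, are known from \cite{MY}; we derive both again.

What we add is the use of the linear system with an integrable coefficient, which makes the uniqueness argument valid through zeros of the curvature, and the resulting direct route to the three theorems.
The proofs use no result from the papers above.

\subsection{Structure of the paper}

Section~\ref{sec:initial} derives the first-order system, its conservation laws and the dimensional rigidity.
Theorems~\ref{thm:small}, \ref{thm:large} and \ref{thm:ODE} are deduced in Section~\ref{sec:global}.

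\section{Initial regularity and dimensional rigidity}\label{sec:initial}

Throughout, $\gamma$ is a $p$-elastica with multiplier $\lambda$, and
\[
T:=\gamma',\qquad k:=|T'|,\qquad W:=k^{p-2}T',\qquad g:=\lambda-(2p-1)k^p,
\]
with $W=0$ where $k=0$.
Thus $|W|=k^{p-1}$ and $\langle T,W\rangle=0$.

The energy density of a curve $c$ with arbitrary speed is $|c'\wedge c''|^p|c'|^{1-3p}$.
For $c=\gamma+\eps\eta$ and small $\eps$, its $\eps$-derivative is bounded by a multiple of $1+k^p\in L^1(0,L)$.
At $\eps=0$ this derivative equals $p\langle W,\eta''\rangle+(1-2p)k^p\langle T,\eta'\rangle$.
The length density contributes $\lambda\langle T,\eta'\rangle$, so Definition~\ref{def:elastica} amounts to
\begin{equation}\label{eq:weak}
\int_0^L\big(p\langle W,\eta''\rangle+g\langle T,\eta'\rangle\big)\,ds=0\qquad\text{for all }\eta\in C_c^\infty(0,L;\R^n).
\end{equation}

\subsection{Initial regularity}

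We first integrate \eqref{eq:weak} once.

\begin{lemma}\label{lem:system}
The maps $T$ and $W$ belong to $C^1([0,L];\R^n)$, and there is a constant vector $a\in\R^n$ such that
\begin{equation}\label{eq:system}
T'=|W|^{\frac{2-p}{p-1}}W,\qquad pW'=a+gT\qquad\text{on }[0,L].
\end{equation}
\end{lemma}

\begin{proof}
The first equation inverts the definition of $W$; its right-hand side is a continuous function of $W$, equal to zero at $W=0$.
By \eqref{eq:weak}, the distribution $pW'-gT$ has derivative zero, so it is a constant $a$.
Since $gT\in L^1$, the map $W$ is absolutely continuous on $[0,L]$.
The first equation now shows that $T'$ is continuous.
Hence so is $g$, and by the second equation so is $W'$.
\end{proof}

\subsection{Conservation laws}

Recall that three vectors are linearly dependent exactly when their exterior product vanishes.

\begin{lemma}\label{lem:conserved}
The product $a\wedge T\wedge W$ is constant on $[0,L]$, and
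\begin{equation}\label{eq:energy}
(p-1)k^p=\lambda+\langle a,T\rangle.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:system}, $T'$ is a multiple of $W$ and $W'\in\Span\{a,T\}$.
Therefore $(a\wedge T\wedge W)'=0$.
Differentiating $p\langle T,W\rangle=0$ gives $pk^p+\langle a,T\rangle+g=0$, which is \eqref{eq:energy}.
\end{proof}

\subsection{Dimensional rigidity}

Set
\[
V(s):=\Span\{a,T(s),W(s)\},
\]
and define the set of \emph{degenerate points} by
\[
D:=\begin{cases}
\varnothing&\text{if }p\leq2,\\
\{s\in[0,L]: W(s)=W'(s)=0\}&\text{if }p>2.
\end{cases}
\]
The next proposition is the key step.
Note that it allows the curvature to vanish.

\begin{proposition}\label{prop:rigidity}
The space $V(s)$ is constant on every interval $I\subset[0,L]\setminus D$.
\end{proposition}

\begin{proof}
We may take $I$ compact.
We claim that $k^{2-p}\in L^1(I)$.
For $p\leq2$ this function is continuous (it is $1$ if $p=2$).
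For $p>2$, every zero $s_*\in I$ of $W$ has $W'(s_*)\neq0$, so $|W(s)|\geq c|s-s_*|$ near $s_*$ for some $c>0$.
Hence $W$ has finitely many zeros in $I$, and near each of them
\[
k^{2-p}=|W|^{-\frac{p-2}{p-1}}\leq\big(c|s-s_*|\big)^{-\frac{p-2}{p-1}}.
\]
Since $\frac{p-2}{p-1}<1$, the claim follows.

Fix $s_1\in I$ and a vector $\xi\perp V(s_1)$.
The $C^1$ functions $u:=\langle T,\xi\rangle$ and $v:=\langle W,\xi\rangle$ vanish at $s_1$.
As $\langle a,\xi\rangle=0$, they satisfy $u'=k^{2-p}v$ and $pv'=gu$ almost everywhere in $I$.
Thus $\rho:=|u|+|v|$ obeys
\[
\rho(s)\leq\left|\int_{s_1}^s\big(k^{2-p}+|g|\big)\rho\,dr\right|,\qquad s\in I.
\]
The kernel is integrable, so Gronwall's inequality gives $\rho\equiv0$, that is, $\xi\perp V(s)$ for all $s\in I$.
We conclude that $V(s)\subset V(s_1)$ for all $s,s_1\in I$.
\end{proof}

\section{Global regularity and structure}\label{sec:global}

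We distinguish two cases according to whether there is a degenerate point.

\subsection{The case $D=\varnothing$}

Here Proposition~\ref{prop:rigidity} applies to the whole curve.

\begin{proposition}\label{prop:analytic}
Suppose that $\gamma$ is non-planar and $D=\varnothing$.
Then $\gamma$ is analytic and three dimensional, and $a$, $T$, $W$ are linearly independent at every point of $[0,L]$.
In particular, $k>0$.
\end{proposition}

\begin{proof}
The space $V$ is constant and contains every tangent vector, so $\gamma$ lies in $\gamma(0)+V$.
Non-planarity forces $\dim V=3$.
Hence $a$, $T$, $W$ are everywhere independent, and $W$ has no zeros.
Since $k^p=|W|^{p/(p-1)}$, the equations \eqref{eq:system} form an autonomous system for $(T,W)$ whose right-hand side is analytic on $\{W\neq0\}$.
By Cauchy's theorem, solutions of an analytic ODE are analytic.
Thus $T$, and with it $\gamma$, is analytic on $[0,L]$.
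\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
For $p\leq2$ the set $D$ is empty by definition, and Proposition~\ref{prop:analytic} applies.
\end{proof}

\subsection{The case $D\neq\varnothing$}

Now $p>2$.
We recall the flat-core curves from \cite{MY} and \cite[Definition~3.9]{GM}.
Put
\[
F(\varphi):=\int_0^\varphi(\cos r)^{-2/p}\,dr,\qquad K:=F(\tfrac\pi2)<\infty,
\]
and let $\am:[-K,K]\to[-\frac\pi2,\frac\pi2]$ be the inverse of $F$.
For $|s|\leq K$ set $\sech_ps:=(\cos\am s)^{2/p}$ and $\tanh_ps:=\int_0^s(\sech_pr)^p\,dr$.
Let $e_1$ be the first coordinate vector.
The \emph{loop} in the direction of a unit vector $\theta\perp e_1$ is
\[
\gamma_b^\theta(s):=(2\tanh_ps-s)e_1+\tfrac{p}{p-1}(\sech_ps)^{p-1}\theta,\qquad|s|\leq K.
\]
Because $\am'=(\cos\am)^{2/p}$, its tangent is
\begin{equation}\label{eq:loop}
(\gamma_b^\theta)'(s)=\cos(2\am s)\,e_1-\sin(2\am s)\,\theta,
\end{equation}
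which equals $-e_1$ at both ends.
The \emph{segment} of length $\ell\geq0$ is $\gamma_l^\ell(s):=-se_1$, $0\leq s\leq\ell$.
The symbol $\oplus$ denotes concatenation: each curve is translated so that it starts where the previous one ends, and the result is parameterized by arclength from $0$.

\begin{definition}\label{def:flatcore}
A unit-speed curve $\gamma$ with $\gamma''\not\equiv0$ is a \emph{flat-core $p$-elastica} if, after a similarity, $\gamma(s)=\gamma_f(s+s_0)$ on its domain, where
\[
\gamma_f=\gamma_l^{L_1}\oplus\gamma_b^{\theta_1}\oplus\dots\oplus\gamma_l^{L_J}\oplus\gamma_b^{\theta_J}
\]
for finitely many lengths $L_j\geq0$ and unit vectors $\theta_j\perp e_1$, and $0\leq s_0<L_1+2K$.
\end{definition}

A single degenerate point is enough to force this shape.

\begin{proposition}\label{prop:flatcore}
If $D\neq\varnothing$ and $k\not\equiv0$, then $\gamma$ is a flat-core $p$-elastica.
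\end{proposition}

\begin{proof}
Take $s_*\in D$ and rotate so that $T(s_*)=-e_1$.
Evaluating \eqref{eq:system} at $s_*$ gives $a=\lambda e_1$.
Then \eqref{eq:energy} reads $(p-1)k^p=\lambda(1+\langle T,e_1\rangle)$, and $\lambda>0$ because $k\not\equiv0$.
A dilation by $\Lambda$ multiplies $\lambda$ and $a$ by $\Lambda^{-p}$, so we may assume that
\begin{equation}\label{eq:normalized}
k^p=2^{p-1}\big(1+\langle T,e_1\rangle\big).
\end{equation}
In particular, $k=0$ exactly where $T=-e_1$.
Moreover, $a\wedge T\wedge W$ vanishes at $s_*$, hence everywhere by Lemma~\ref{lem:conserved}.
Thus $\dim V\leq2$ on $[0,L]$.

Let $I$ be a connected component of $\{s\in[0,L]:k(s)>0\}$.
By Proposition~\ref{prop:rigidity}, $V$ is constant on $I$.
It contains $e_1$ and the nonzero orthogonal vectors $T$ and $W$, so $V=\Span\{e_1,\theta\}$ for a unit vector $\theta\perp e_1$.
As $T\neq-e_1$ on $I$, there is a $C^1$ function $\varphi:I\to(-\frac\pi2,\frac\pi2)$ with
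\[
T=\cos(2\varphi)\,e_1-\sin(2\varphi)\,\theta.
\]
Now $k=2|\varphi'|$, and \eqref{eq:normalized} becomes $|\varphi'|=(\cos\varphi)^{2/p}>0$.
Replacing $(\varphi,\theta)$ by $(-\varphi,-\theta)$ if necessary, we have $\varphi'>0$, and therefore $(F\circ\varphi)'=1$.
Hence, for some $c\in\R$, we have $I\subset(c-K,c+K)$ and $\varphi(s)=\am(s-c)$.
By \eqref{eq:loop},
\[
T(s)=(\gamma_b^\theta)'(s-c),\qquad k(s)=2\sech_p(s-c)\qquad\text{on }I.
\]
Since $\sech_p>0$ on $(-K,K)$, while $k$ vanishes at any endpoint of $I$ not belonging to $I$, it follows that $I=(c-K,c+K)\cap[0,L]$.

So every component that contains neither $0$ nor $L$ has length $2K$, and there are only finitely many components.
On each of them $\gamma$ follows a loop, which can be cut short only at $0$ or $L$, and elsewhere $T=-e_1$.
Completing the cut loops, and appending one more loop if $\gamma$ ends with a segment, we obtain a curve $\gamma_f$ as in Definition~\ref{def:flatcore}.
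\end{proof}

\begin{remark}
Conversely, the curves of Definition~\ref{def:flatcore} are $p$-elasticae.
Take $\lambda=2^{p-1}(p-1)$ and $a=\lambda e_1$.
Along a loop with unit normal $N=T'/k$, formula \eqref{eq:loop} yields \eqref{eq:energy} and $p(k^{p-1})'=\langle a,N\rangle$.
Hence $pW'=\langle a,N\rangle N-pk^pT=a+gT$.
Along a segment both $W'$ and $a+gT$ vanish.
As $W$ is continuous at the junctions, \eqref{eq:weak} holds.
\end{remark}

It remains to determine the regularity of these curves.

\begin{proposition}\label{prop:regularity}
Every flat-core $p$-elastica is of class $C^{M_p+1}$.
A non-planar one is not of class $C^{M_p+2}$.
\end{proposition}

\begin{proof}
We may assume that $\gamma(s)=\gamma_f(s+s_0)$.
Write $M:=M_p$ and $\beta:=\frac{p}{p-2}=1+\frac{2}{p-2}$, so that
\[
M<\beta\leq M+1.
\]
The tangent $T$ is continuous, and it is analytic away from the ends of the loops.
On a loop $\gamma_b^\theta(\sigma)$, let $t:=K-|\sigma|$ be the arclength distance to the nearer end and put $y:=\frac\pi2-|\am\sigma|$.
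Then
\[
t=\int_0^y(\sin r)^{-2/p}\,dr=y^{1/\beta}h(y),\qquad h(y):=\int_0^1r^{-2/p}\Big(\frac{ry}{\sin ry}\Big)^{2/p}dr.
\]
The function $h$ is analytic near $0$ with $h(0)>0$.
By the analytic inverse function theorem applied to $t^\beta=y\,h(y)^\beta$, the angle $y$ is an analytic function of $t^\beta$ with a simple zero at $0$.
By \eqref{eq:loop}, $T+e_1=(1-\cos2y)e_1\pm\sin(2y)\theta$.
So for small $t\geq0$ we have a convergent expansion
\begin{equation}\label{eq:expansion}
T+e_1=\sum_{i\geq1}b_i\,t^{i\beta},\qquad\text{where $b_1$ is a nonzero multiple of $\theta$.}
\end{equation}
Differentiating term by term and using $\beta>M$, we see that the derivatives of $T+e_1$ of orders $0,\dots,M$ tend to zero at the ends of each loop.
They vanish identically on the segments.
Hence $T\in C^M$, that is, $\gamma\in C^{M+1}$.

Suppose that $T\in C^{M+1}$.
Consider two successive loops that $\gamma$ traverses, at least in part, with directions $\theta_j$ and $\theta_{j+1}$.
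Let $s_*\in(0,L)$ be the parameter at which the first one ends.
By Taylor's theorem there is $b\in\R^n$ with
\[
T(s)+e_1=b\,(s-s_*)^{M+1}+o(|s-s_*|^{M+1})\qquad\text{as }s\to s_*.
\]
Comparison with \eqref{eq:expansion} for $s<s_*$ shows that $\beta=M+1$ and that $b$ is a nonzero multiple of $\theta_j$.
Then $T\neq-e_1$ just after $s_*$, so the next loop starts at $s_*$.
Comparison for $s>s_*$ shows that $b$ is also a multiple of $\theta_{j+1}$.
Thus all loops of $\gamma$ have the same direction up to sign, and $\gamma$ lies in a plane.
\end{proof}

The two remaining theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
If $D=\varnothing$, Proposition~\ref{prop:analytic} gives the first alternative.
If $D\neq\varnothing$, Propositions~\ref{prop:flatcore} and \ref{prop:regularity} give the second, where $k\not\equiv0$ and $d\geq3$ by non-planarity.
The alternatives exclude each other because the curves in the second are not smooth.
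\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ODE}]
By Propositions~\ref{prop:flatcore} and \ref{prop:regularity}, an analytic non-planar $p$-elastica has $D=\varnothing$.
By Proposition~\ref{prop:analytic}, it is three dimensional with $k>0$, and $a\wedge T\wedge W\neq0$.
Orient $V$ and let $(T,N,B)$ be the Frenet frame, so that $T'=kN$, $N'=-kT+\tau B$ and $B'=-\tau N$.
With $w:=k^{p-1}$ we have $W=wN$, and \eqref{eq:system} gives
\begin{equation}\label{eq:force}
a=pW'-gT=\big((p-1)k^p-\lambda\big)T+pw'N+pw\tau B.
\end{equation}
Therefore $a\wedge T\wedge W=pw^2\tau\,T\wedge N\wedge B$, where $T\wedge N\wedge B$ is the fixed volume element of $V$.
By Lemma~\ref{lem:conserved}, $w^2\tau$ is a nonzero constant.
This is the second equation in \eqref{eq:ktau}, and it shows that $\tau$ never vanishes.
The $N$-component of the derivative of \eqref{eq:force} is
\[
0=\big((p-1)k^p-\lambda\big)k+pw''-pw\tau^2,
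\]
which is the first equation.
\end{proof}

\end{document}
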